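\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
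\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bve}{\boldsymbol{\varepsilon}}

\title{Factor modeling for high-dimensional time series:\\
A short proof of the eigenvalue rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the rates of Lam and Yao (2012) for the
estimated eigenvalues in a time series factor model, when the dimension $p$
and the sample size $n$ diverge together. Both the general rates and the
improved rates for sub-Gaussian noise are obtained under the original
conditions. The proof uses the min--max formula, one variance calculation for
the observed series and one bound for the norm of the noise matrix. It involves
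no eigenvectors and no limit theory for the sample covariances of the latent
processes. One further rate asserted by Lam and Yao is false in general. We
prove it for the pairs $(n,p)$ for which it is valid, and give a counterexample
for the others.
\end{abstract}

\section{Introduction}\label{sec1}

Few dynamic models can be fitted to a long vector of time series unless its
dimension is reduced first. One way to do so, going back to \cite{PB87}, is to
attribute all serial dependence to a small number $r$ of latent factors and to
treat the rest as white noise. The autocovariances then determine a nonnegative
definite matrix $\bM$ of rank $r$. The eigenvectors of its sample version
$\wh\bM$ estimate the factor loadings \cite{LYB11}, and Lam and Yao \cite{LY12}
estimate $r$ by the position of the sharpest relative drop in its eigenvalues.

The main result of \cite{LY12} explains this drop: the zero eigenvalues of
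$\bM$ are estimated with errors of smaller order than the nonzero ones. It is
stated in a general form (their Theorem~1) and in a sharper form for
independent sub-Gaussian noise (their Theorem~2). The original proof has four
stages. The sample autocovariance is split into a factor term, two cross terms
and a noise term, and each is estimated separately. The resulting bound for
$\wh\bM-\bM$ is converted into rates for the eigenvectors by invariant subspace
perturbation theory, following \cite{LYB11}. Those rates are inserted into a
five-term expansion for the nonzero eigenvalues and a three-term expansion for
the zero ones. Finally, a low-rank decomposition deals with the smallest
eigenvalues.

Later work contains two shortcuts. Singular value perturbation can be applied
directly to the autocovariance matrices placed side by side, as in
\cite[Lemma~A.9]{LYW26}; that block matrix already occurs in the last stage of
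\cite{LY12}. Also, the sampling error can be bounded by summing entrywise
variances for the observed series, as in \cite{ZC26}. We use both ideas, and
our proof of the general form amounts to combining them. They do not by
themselves give the sharper form, since the variance bound is too large by a
factor that grows as the factors weaken. Related eigenvalue results under other
assumptions are given in \cite{LWY17} for one lag and $p$ proportional to $n$,
and in \cite{HCZ22} for tensor time series. The papers \cite{ZPYZ24,QWYZ25}
treat one lag at a time, with factors uncorrelated with the noise, and
\cite{QWYZ25} controls the noise through the singular values of its data
matrix, as we do.

Our approach to the sharper form is to leave the sample autocovariance as a
product $\bY\bH_k\bY'$, where $\bY$ is the data matrix and $\|\bH_k\|\le1$.
This representation is familiar in random matrix theory; see, for example,
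\cite{BB16}. On the orthogonal complement of the loading space, the left factor
$\bY$ equals the noise matrix, and it is enough to bound the product by the
product of the norms. This gives both rates for the zero eigenvalues as
deterministic inequalities. The same observation bounds the sampling error in
all but $r$ directions, and in those $r$ directions the variance bound is
already good enough. Thus the four separate covariance estimates, the
eigenvector analysis and the two expansions all disappear, and the low-rank
decomposition is reduced to counting linear equations.

The paper therefore contributes (i) a self-contained proof of both forms of the
result, and (ii) a correction. The last assertion of Theorem~2 of \cite{LY12},
an additional rate under their condition (C9), cannot be proved as stated
because it is false. We determine the growth rates of $p$ for which it holds.
The two-step procedure in Section~4 of \cite{LY12} is a separate topic and is
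not considered here.

Section~\ref{sec2} describes the model and the estimators. The results are
stated in Section~\ref{sec3}, and the Appendix contains their proofs.

\section{Models and estimation}\label{sec2}

\subsection{Models}

We observe $\by_1,\ldots,\by_n$ from the $p$-variate series
\begin{equation}\label{model}
\by_t=\bA\bx_t+\bve_t,
\end{equation}
where $\bA$ is a nonrandom $p\times r$ matrix and $\bx_t$ is a latent
$r$-variate process. All conditions are numbered as in \cite{LY12}.
\begin{itemize}
\item[(C1)] $\bA'\bA=\bI_r$, and $\bve_t$ is white noise with covariance matrix
$\bS_\ve$. Any linear combination of $\bx_t$ that is white noise is
uncorrelated with $\bve_s$ for $s\ne t$.
\item[(C2)] The process $\bx_t$ is weakly stationary and is uncorrelated with
$\bve_s$ whenever $s\ge t$.
\end{itemize}
Write $\bS_y(k)=\cov(\by_{t+k},\by_t)$, $\bS_x(k)=\cov(\bx_{t+k},\bx_t)$ and
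$\bS_{x\ve}(k)=\cov(\bx_{t+k},\bve_t)$. The two conditions give
\begin{equation}\label{pop}
\bS_y(k)=\bA\{\bS_x(k)\bA'+\bS_{x\ve}(k)\},\qquad k\ge1.
\end{equation}

\subsection{Estimation for the eigenvalues}

Fix an integer $k_0\ge1$. With $\bar\by$ the sample mean and
$\wh\bS_y(k)=n^{-1}\sum_{t=1}^{n-k}(\by_{t+k}-\bar\by)(\by_t-\bar\by)'$, put
\[
\bM=\sum_{k=1}^{k_0}\bS_y(k)\bS_y(k)',\qquad
\wh\bM=\sum_{k=1}^{k_0}\wh\bS_y(k)\wh\bS_y(k)'.
\]
Their eigenvalues are denoted by $\la_1\ge\cdots\ge\la_p$ and
$\wh\la_1\ge\cdots\ge\wh\la_p$. By \eqref{pop}, $\la_j=0$ for $j>r$. The
estimator of $r$ in \cite{LY12} minimizes $\wh\la_{j+1}/\wh\la_j$ over a
prescribed range of $j$.

Neither matrix depends on the means, so we take $\bx_t$ and $\bve_t$ to have
mean zero. Let $\bY=n^{-1/2}(\by_1,\ldots,\by_n)$, and form $\bX$ and $\bE$
from $\bx_t$ and $\bve_t$ in the same way. Let $\bL_k$ be the $n\times n$
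matrix with ones at the positions $(t+k,t)$ and zeros elsewhere, let
$\bT=\bI_n-n^{-1}\mathbf{1}\mathbf{1}'$ be the centering projection, and put
$\bH_k=\bT\bL_k\bT$. Then
\begin{equation}\label{prod}
\bY=\bA\bX+\bE,\qquad \wh\bS_y(k)=\bY\bH_k\bY',\qquad \|\bH_k\|\le1.
\end{equation}
Here $\|\cdot\|$ is the spectral norm. We write $\|\cdot\|_F$ for the Frobenius
norm and $\sigma_j(\cdot)$ for the $j$th largest singular value. Using the
divisor $n-k$ in $\wh\bS_y(k)$ would multiply $\bH_k$ by $1+O(n^{-1})$ and
change none of the rates below.

\section{Estimation properties}\label{sec3}

Throughout, $n,p\to\infty$ while $r$ and $k_0$ stay fixed. The constants and
bounds in the conditions do not depend on $p$; this is implicit in \cite{LY12}
and is made explicit in \cite{ZC26}. The notation $a\asymp b$ means that $a/b$
and $b/a$ are bounded, in probability if they are random.

\subsection{Rates for general white noise}

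The $\psi$-mixing coefficient $\psi(h)$ of $\by_t$ is the smallest number such
that
\[
|P(U\cap V)-P(U)P(V)|\le\psi(h)P(U)P(V)
\]
for all events $U$ determined by $\{\by_t:t\le0\}$ and $V$ determined by
$\{\by_t:t\ge h\}$; see \cite{B05}.
\begin{itemize}
\item[(C3)] The series $\by_t$ is strictly stationary, its components have
bounded fourth moments, and $\sum_{h\ge1}h\psi(h)^{1/2}$ is bounded.
\item[(C4)] The eigenvalues $\la_1,\ldots,\la_r$ are positive and distinct.
\item[(C5)] There is a $\de\in[0,1]$ with
$\|\bS_x(k)\|\asymp p^{1-\de}\asymp\sigma_r(\bS_x(k))$ for $0\le k\le k_0$.
\item[(C6)] $\|\bS_{x\ve}(k)\|=o(p^{1-\de})$ for $0\le k\le k_0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1]{LY12}}]\label{thm1}
Assume \textup{(C1)--(C6)} and $h_n=p^{\de}n^{-1/2}\to0$. Then:
\begin{itemize}
\item[\textup{(i)}] $|\wh\la_j-\la_j|=O_P(p^{2-\de}n^{-1/2})$ for
$1\le j\le r$;
\item[\textup{(ii)}] $\wh\la_j=O_P(p^2n^{-1})$ for $r<j\le p$.
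\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
In the setting of Theorem~\ref{thm1}, $\wh\la_{j+1}/\wh\la_j\asymp1$ for
$1\le j<r$, and $\wh\la_{r+1}/\wh\la_r=O_P(p^{2\de}n^{-1})$.
\end{corollary}

\begin{remark}
(i) The proofs do not use (C4). From (C3) they use only stationarity, bounded
second moments and a bound for $\sum_h\psi(h)$.

(ii) In \cite{LY12}, (C5) is written with the smallest nonzero singular value,
and is derived in their Remark~1 for nonsingular $\bS_x(k)$. The distinction
does not affect Theorems~\ref{thm1} and~\ref{thm2}, whose proofs use only the
upper bound in (C5).
\end{remark}

\subsection{Improved rates for sub-Gaussian noise}

Two more conditions allow the growth restriction on $p$ to be relaxed and the
rates to be sharpened.
\begin{itemize}
\item[(C7)] The components $\ve_{jt}$ of the noise are independent over $j$ and
$t$, with mean zero and variance $\sigma^2$.
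\item[(C8)] Each $\ve_{jt}$ is symmetric, and there is a constant $\tau>0$ with
$\Ex\ve_{jt}^{2m}\le(\tau m)^m$ for all $j$, $t$ and $m\ge1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{LY12}}]\label{thm2}
Assume \textup{(C1)--(C8)}, $n=O(p)$ and $\ell_n=p^{\de/2}n^{-1/2}\to0$. Then:
\begin{itemize}
\item[\textup{(i)}] $|\wh\la_j-\la_j|=O_P(p^{2-3\de/2}n^{-1/2})$ for
$1\le j\le r$;
\item[\textup{(ii)}] $\wh\la_j=O_P(p^{2-\de}n^{-1})$ for $r<j\le(k_0+1)r$;
\item[\textup{(iii)}] $\wh\la_j=O_P(p^2n^{-2})$ for $(k_0+1)r<j\le p$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor2}
In the setting of Theorem~\ref{thm2}, $\wh\la_{j+1}/\wh\la_j\asymp1$ for
$1\le j<r$, and $\wh\la_{r+1}/\wh\la_r=O_P(p^{\de}n^{-1})$.
\end{corollary}

\begin{remark}
Parts (ii) and (iii) are read off from the inequalities
\begin{equation}\label{det}
\wh\la_{r+1}\le k_0\|\bE\|^2\|\bY\|^2,\qquad
\wh\la_{(k_0+1)r+1}\le k_0\|\bE\|^4,
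\end{equation}
which hold for every sample. Those two parts therefore need no mixing, and they
allow any dependence between the factors and the noise.
\end{remark}

\subsection{The additional rate under condition (C9)}

Theorem~2 of \cite{LY12} ends with the assertion that (ii) can be replaced by
\begin{equation}\label{claim}
\wh\la_j=O_P(p^{3/2-\de}n^{-1/2}),\qquad r<j\le(k_0+1)r,
\end{equation}
under the following condition.
\begin{itemize}
\item[(C9)] $\|\bS_\ve\|$ is bounded.
\end{itemize}
This condition is already implied by (C7), which gives
$\bS_\ve=\sigma^2\bI_p$. The valid part of the assertion is as follows.

\begin{proposition}\label{prop1}
In the setting of Theorem~\ref{thm2}, \eqref{claim} holds if $p=O(n)$. When
$k_0=1$, we have $\wh\la_{r+1}=O_P(p^2n^{-2})$, so that \eqref{claim} holds if
$p^{1+2\de}=O(n^3)$.
\end{proposition}

A single-lag rate of this order appears, under other conditions, in
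\cite[Theorem~3]{ZPYZ24}. The next example shows that neither restriction on
$p$ can be weakened. Note that $n=O(p)$ and $\ell_n\to0$ force $\de<1$.

\begin{example}\label{ex1}
Let $\eta_t$ be the stationary Markov chain on $\{-1,1\}$ that changes sign
with probability $1/4$ at each step. For $\de\in[0,1)$, take $r=1$,
$\bA=p^{-1/2}(1,\ldots,1)'$ and $x_t=p^{(1-\de)/2}\eta_t$ in \eqref{model}. Let
the $\bve_t$ be independent $N(\mathbf{0},\bI_p)$ vectors, independent of the
chain.
\end{example}

\begin{proposition}\label{prop2}
Example~\ref{ex1} satisfies \textup{(C1)--(C9)}. If $p/n\to\infty$, then with
probability tending to one,
\[
\wh\la_2\ge\tfrac12\,p^2n^{-2}\quad\text{for }k_0\ge1,\qquad
\wh\la_2\ge\tfrac14\,p^{2-\de}n^{-1}\quad\text{for }k_0\ge2.
\]
Hence \eqref{claim} fails if $k_0\ge2$ and $p/n\to\infty$, and also if $k_0=1$
and $p^{1+2\de}/n^3\to\infty$.
\end{proposition}

\begin{remark}
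(i) For instance, take $\de=0$, $k_0=2$ and $p=n^2$. All hypotheses of
Theorem~\ref{thm2} and (C9) hold, and $\wh\la_2\asymp n^3$, whereas
\eqref{claim} would give $O_P(n^{5/2})$. In particular, the rate in
Theorem~\ref{thm2}(ii) is attained.

(ii) For $\de=0$, $k_0\ge2$ and $p/n\to\infty$, the example has
$\wh\la_2/\wh\la_1\asymp n^{-1}$, however fast $p$ grows. The rate
$O_P(p^{\de-1/2}n^{-1/2})$ for this ratio, deduced from \eqref{claim} in
Corollary~2 of \cite{LY12}, is therefore also false in general.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Put $\bD_k=\wh\bS_y(k)-\bS_y(k)$ and $\Delta^2=\sum_{k=1}^{k_0}\|\bD_k\|^2$.
The Courant--Fischer min--max formula states that
\begin{equation}\label{minmax}
\wh\la_j=\min_{\operatorname{codim}\mathcal V\le j-1}\;
\max_{\bu\in\mathcal V,\ \|\bu\|=1}\;\sum_{k=1}^{k_0}\|\bu'\wh\bS_y(k)\|^2,
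\end{equation}
where $\mathcal V$ runs over subspaces of $\mathbb R^p$, and likewise without
the hats. By the triangle inequality, removing the hats changes the square root
of the sum by at most $\Delta$. This gives Weyl's inequality
$|\wh\la_j^{1/2}-\la_j^{1/2}|\le\Delta$, and hence
\begin{equation}\label{weyl}
|\wh\la_j-\la_j|\le2\la_j^{1/2}\Delta+\Delta^2,\qquad 1\le j\le p.
\end{equation}
By \eqref{pop}, (C5) and (C6), we have $\la_j^{1/2}=O(p^{1-\de})$ for $j\le r$
and $\la_j=0$ for $j>r$.

For a nonrandom matrix $\bC$ with $p$ columns, let
$s(\bC)=(\Ex\|\bC\by_t\|^2)^{1/2}$.

\begin{lemma}\label{lem1}
Under \textup{(C3)}, $\|\bC\bD_k\|=O_P\{s(\bC)(p/n)^{1/2}\}$ for
$1\le k\le k_0$.
\end{lemma}

\begin{proof}
If $f$ and $g$ are integrable functions of $\{\by_t:t\le0\}$ and
$\{\by_t:t\ge h\}$, respectively, then
\begin{equation}\label{psi}
|\Ex fg-\Ex f\,\Ex g|\le\psi(h)\,\Ex|f|\,\Ex|g|.
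\end{equation}
This classical inequality is the definition of $\psi$ when $f$ and $g$ are
indicators, and it extends by linearity and monotone convergence. Now let
$\xi_t$ be a fixed square-integrable function of $(\by_t,\ldots,\by_{t+k})$. In
the scalar case, $|\cov(\xi_0,\xi_h)|$ is at most $\Ex\xi_0^2$ for
$0\le h\le k$, and at most $\psi(h-k)\Ex\xi_0^2$ for $h>k$. Summing over time,
and over entries if $\xi_t$ is a matrix, we obtain
\begin{equation}\label{var}
\Ex\Bigl\|\sum_{t=1}^m(\xi_t-\Ex\xi_t)\Bigr\|_F^2
\le m\Bigl\{2k+1+2\sum_{h\ge1}\psi(h)\Bigr\}\Ex\|\xi_0\|_F^2.
\end{equation}

Take $\xi_t=\bC\by_{t+k}\by_t'$. By \eqref{psi},
$\Ex\|\xi_0\|_F^2\le\{1+\psi(k)\}s(\bC)^2s(\bI_p)^2$, and $s(\bI_p)^2=O(p)$.
Hence \eqref{var} gives
\[
\bC\bY\bL_k\bY'-\bC\bS_y(k)
=\frac1n\sum_{t=1}^{n-k}(\xi_t-\Ex\xi_t)-\frac kn\,\Ex\xi_0
=O_P\{s(\bC)(p/n)^{1/2}\}.
\]
It remains to account for centering. Since
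$\bL_k-\bH_k=(\bI_n-\bT)\bL_k+\bT\bL_k(\bI_n-\bT)$,
\[
\|\bC\bY(\bL_k-\bH_k)\bY'\|\le\|\bC\bar\by\|\,\|\bY\|+\|\bC\bY\|\,\|\bar\by\|.
\]
We have $\Ex\|\bC\bY\|_F^2=s(\bC)^2$, and \eqref{var} with $\xi_t=\bC\by_t$
gives $\|\bC\bar\by\|=O_P\{s(\bC)n^{-1/2}\}$. The same holds with $\bI_p$ in
place of $\bC$, so both products have the required order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemma~\ref{lem1} with $\bC=\bI_p$ gives
$\Delta=O_P(pn^{-1/2})=O_P(p^{1-\de}h_n)$. As $h_n\to0$, the right-hand side of
\eqref{weyl} is $O_P(p^{2-2\de}h_n)$ for $j\le r$ and $O_P(p^2n^{-1})$ for
$j>r$.
\end{proof}

The next lemma and its proof are standard \cite[Section~4.4]{V18}. We include
the argument for completeness.

\begin{lemma}\label{lem2}
Under \textup{(C7)} and \textup{(C8)}, $\|\bE\|^2=O_P(1+p/n)$.
\end{lemma}

\begin{proof}
Symmetry and $(2m)!\ge m!\,m^m$ give
$\Ex e^{\theta\ve_{jt}}\le\sum_{m\ge0}(\tau\theta^2)^m/m!=e^{\tau\theta^2}$. By
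independence and Markov's inequality,
$P(n^{1/2}\bu'\bE\bv>x)\le e^{-x^2/(4\tau)}$ for $x>0$ and unit vectors
$\bu,\bv$. A maximal $1/4$-separated subset of the unit sphere of $\mathbb R^d$
has at most $9^d$ points, by comparing volumes. If $\bu$ and $\bv$ run over
such sets in $\mathbb R^p$ and $\mathbb R^n$, then
$\|\bE\|\le\max\bu'\bE\bv+\|\bE\|/2$. Taking $x^2=12\tau(n+p)$, we get
$P\{n\|\bE\|^2>48\tau(n+p)\}\le(9e^{-3})^{n+p}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Lemma~\ref{lem2} and $n=O(p)$ bound $\|\bE\|$, while
$\Ex\|\bX\|_F^2\le r\|\bS_x(0)\|=O(p^{1-\de})$. Since
$p/n=p^{1-\de}\ell_n^2$,
\begin{equation}\label{norms}
\|\bE\|^2=O_P(p/n),\qquad
\|\bY\|^2\le(\|\bX\|+\|\bE\|)^2=O_P(p^{1-\de}).
\end{equation}

Let $\bu$ be a unit vector satisfying the $r$ linear equations
$\bu'\bA=\mathbf0$. By \eqref{prod},
\begin{equation}\label{key}
\bu'\wh\bS_y(k)=\bu'\bE\bH_k\bY',
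\end{equation}
which has norm at most $\|\bE\|\,\|\bY\|$. If $\bu$ also satisfies the $k_0r$
linear equations $\bu'\bE\bH_k\bX'=\mathbf0$, $1\le k\le k_0$, then \eqref{key}
equals $\bu'\bE\bH_k\bE'$, which has norm at most $\|\bE\|^2$. Using these two
subspaces in \eqref{minmax} proves \eqref{det}. Parts (ii) and (iii) now follow
from \eqref{norms}.

For (i), let $\bQ=\bI_p-\bA\bA'$. By \eqref{pop} and \eqref{key},
$\bQ\bD_k=\bQ\bE\bH_k\bY'$. Moreover $\bA'\by_t=\bx_t+\bA'\bve_t$, so that
$s(\bA')^2\le2r\|\bS_x(0)\|+2r\sigma^2=O(p^{1-\de})$. Lemma~\ref{lem1} with
$\bC=\bA'$ and \eqref{norms} yield
\[
\|\bD_k\|\le\|\bA'\bD_k\|+\|\bE\|\,\|\bY\|=O_P(p^{1-\de/2}n^{-1/2}).
\]
Thus $\Delta=O_P(p^{1-\de}\ell_n)$, and \eqref{weyl} gives
$|\wh\la_j-\la_j|=O_P(p^{2-2\de}\ell_n)$, which is (i).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
By \eqref{pop},
$\la_r^{1/2}\ge\sigma_r(\bS_y(1))\ge\sigma_r(\bS_x(1))-\|\bS_{x\ve}(1)\|$.
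Hence $\la_j\asymp p^{2-2\de}$ for $j\le r$, by (C5) and (C6). In both settings
$\Delta=o_P(p^{1-\de})$, so \eqref{weyl} gives $\wh\la_j\asymp p^{2-2\de}$ for
$j\le r$. Combine this with part (ii) of the respective theorem.
\end{proof}

The remaining two proofs concern only the assertion \eqref{claim}.

\begin{proof}[Proof of Proposition~\ref{prop1}]
If $p=O(n)$, then $p^{2-\de}n^{-1}=O(p^{3/2-\de}n^{-1/2})$, and
Theorem~\ref{thm2}(ii) applies. For $k_0=1$ we use Horn's inequality
$\prod_{j\le m}\sigma_j(\bB\bC)\le\prod_{j\le m}\sigma_j(\bB)\sigma_j(\bC)$,
valid for any conformable matrices \cite[Theorem~3.3.4]{HJ91}. As $\bA\bX$ has
rank at most $r$, we have $\sigma_{r+1}(\bY)\le\|\bE\|$. Therefore
\[
\prod_{j=1}^{r+1}\wh\la_j^{1/2}=\prod_{j=1}^{r+1}\sigma_j(\bY\bH_1\bY')
\le\|\bY\|^{2r}\|\bE\|^2.
\]
Each of the first $r$ factors on the left is of exact order $p^{1-\de}$, by the
preceding proof. Hence \eqref{norms} gives $\wh\la_{r+1}^{1/2}=O_P(p/n)$.
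Finally, $p^2n^{-2}=O(p^{3/2-\de}n^{-1/2})$ if and only if
$p^{1+2\de}=O(n^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
For $a,b\in\{-1,1\}$, we have $P(\eta_h=b\mid\eta_0=a)=(1+ab\,2^{-h})/2$. If
$U$ and $V$ are as in the definition of $\psi(h)$, the Markov property and the
independence of the noise give
\[
P(U\cap V)=\sum_{a,b}(1+ab\,2^{-h})\,P(U,\eta_0=a)\,P(V,\eta_h=b).
\]
So $\psi(h)\le2^{-h}$ for every $p$. The components
$p^{-\de/2}\eta_t+\ve_{jt}$ of $\by_t$ have bounded fourth moments, and (C3)
follows. The other conditions hold because $\bS_x(k)=2^{-k}p^{1-\de}$, the
factor is independent of the noise, and $\Ex\ve_{jt}^{2m}\le(2m)^m$.

Let $\mu$ be the smallest eigenvalue of the $n\times n$ matrix $\bY'\bY$, and
let the columns of $\bB$ be an orthonormal basis of the orthogonal complement
of $\bA$. Then $\bG=n^{1/2}\bB'\bY=n^{1/2}\bB'\bE$ is a $(p-1)\times n$ matrix
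of independent $N(0,1)$ variables, and $n\mu\ge\sigma_n(\bG)^2$. For such a
matrix with $p-1\ge n$, \cite[Theorem~II.13]{DS01} states that
\[
P\{\sigma_n(\bG)\le(p-1)^{1/2}-n^{1/2}-x\}\le e^{-x^2/2},\qquad x>0.
\]
Taking $x=n^{1/2}$ and using $p/n\to\infty$, we get $\mu\ge\{1-o_P(1)\}p/n$.

Write $\wh\bM=\bY\bK\bY'$ with $\bK=\sum_{k=1}^{k_0}\bH_k\bY'\bY\bH_k'$, and
let $\succeq$ denote the nonnegative definite order. The nonzero eigenvalues of
$\wh\bM$ are those of $\bK^{1/2}\bY'\bY\bK^{1/2}\succeq\mu\bK$. Hence
\begin{equation}\label{lower}
\wh\la_2\ge\mu\,\sigma_2(\bK).
\end{equation}
Now $\bK\succeq\mu\bH_1\bH_1'$. Since $\bL_1-\bH_1$ has rank at most two,
$\sigma_2(\bH_1)\ge\sigma_4(\bL_1)=1$ for $n\ge5$. Thus $\wh\la_2\ge\mu^2$,
which proves the first bound.

Suppose that $k_0\ge2$, and put $\bz=\bY'\bA$. Then $\bY'\bY\succeq\bz\bz'$, so
$\sigma_2(\bK)$ is at least the smaller eigenvalue of the Gram matrix of
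$\bH_1\bz$ and $\bH_2\bz$. Let $\bv=n^{-1/2}(\eta_1,\ldots,\eta_n)'$. As
$\de<1$ and $\Ex\|\bE'\bA\|^2=1$, we have $\|p^{(\de-1)/2}\bz-\bv\|=o_P(1)$.
The law of large numbers for the chain gives, in probability,
\[
\|(\bL_k-\bH_k)\bv\|\le\Bigl|\frac1n\sum_{t=1}^{n-k}\eta_t\Bigr|
+\Bigl|\frac1n\sum_{t=1}^{n}\eta_t\Bigr|\to0,\qquad
(\bL_1\bv)'\bL_2\bv=\frac1n\sum_{t=1}^{n-2}\eta_{t+1}\eta_t\to\frac12,
\]
while $\|\bL_k\bv\|^2=1-k/n$. The Gram matrix divided by $p^{1-\de}$ therefore
converges in probability to
$\bigl(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\bigr)$, whose smaller
eigenvalue is $1/2$. By \eqref{lower},
$\wh\la_2\ge\{1/2-o_P(1)\}p^{2-\de}n^{-1}$, which proves the second bound.
\end{proof}

\end{document}
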